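\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bi}{\bar{i}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fRe}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

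\begin{document}

\title[A Sharp Condition for Second Order Estimates]
{A Sharp Condition on Gradient Terms for Second Order Estimates
on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which gradient terms $\chi$ allow a global second order estimate for
the equation $f(\lambda(\chi(z,du)+\ddb u))=\psi$ on a compact Hermitian manifold
in the presence of a subsolution. We find a pointwise condition on $\chi$, of
Ma-Trudinger-Wang type and adapted to the cone on which $f$ is defined. For every
$f$ it is necessary for an estimate that survives zero order perturbations of
$\chi$. It is also sufficient when the cone is a G{\aa}rding cone and
$\sum f_i\lambda_i\ge0$, but not for general cones. For all $f$ we remove the rank
hypothesis from the theorem of Guan and Nie and weaken their concavity hypothesis.

{\em Mathematical Subject Classification (MSC2020):} 35J60, 35B45, 58J05, 53C55.

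{\em Keywords:} Fully nonlinear elliptic equations; Hermitian manifolds; gradient
terms; Ma-Trudinger-Wang condition; hyperbolic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Hermitian manifold $(M,\omega)$ without boundary, of
complex dimension $n\ge2$. This paper concerns the equation
\begin{equation}\label{eq}
f\big(\lambda(\chi(z,u,du)+\ddb u)\big)=\psi(z)\quad\text{on } M.
\end{equation}
Here $\chi(z,r,p)$ is a real $(1,1)$ form depending on $r\in\R$ and on a real
covector $p$, and $\lambda(\cdot)$ is the vector of eigenvalues relative to $\omega$.

We work in the setting of Caffarelli-Nirenberg-Spruck~\cite{CNS}. Thus
$\Gamma\subsetneq\R^n$ is an open symmetric convex cone containing the positive cone
$\Gamma_n$, and $f$ is a smooth symmetric function on $\Gamma$ with
\begin{equation}\label{f1}
f_i=\frac{\partial f}{\partial\lambda_i}>0,\qquad f\text{ concave},\qquad
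\sup_{\partial\Gamma}f<\psi<\sup_\Gamma f,
\end{equation}
where $\sup_{\partial\Gamma}f=\sup_{\mu\in\partial\Gamma}\limsup_{\lambda\to\mu}f(\lambda)$.
These conditions are in force throughout. A solution is {\em admissible} if the
eigenvalues in \eqref{eq} lie in $\Gamma$. Some statements also use the condition
\begin{equation}\label{f2}
\sum f_i\lambda_i\ge0\quad\text{in }\Gamma .
\end{equation}
The basic examples, which satisfy \eqref{f2}, are
\begin{equation}\label{std}
f=(\sigma_k/\sigma_l)^{\frac1{k-l}}\ \text{ on }\Gamma_k\quad(0\le l<k\le n),
\qquad f=\log\rho_k\ \text{ on }\mathcal P_k\quad(1\le k\le n).
\end{equation}
Here $\sigma_k$ is the $k$-th elementary symmetric function,
$\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, $\rho_k$ is the product of all sums
$\lambda_{i_1}+\dots+\lambda_{i_k}$ with $i_1<\dots<i_k$, and $\mathcal P_k$ is the
cone on which these sums are positive.

Without gradient terms, second order estimates were obtained by
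Hou-Ma-Wu~\cite{HMW} for Hessian equations on K\"ahler manifolds, and by
Sz\'ekelyhidi~\cite{Sz} for general $f$, with a notion of subsolution that
originates in Guan~\cite{Guan14}. For recent progress on the gradient estimate and
on the dependence on it see \cite{GS,HZZ}. Terms linear in $du$ occur in the proof
of Gauduchon's conjecture by Sz\'ekelyhidi-Tosatti-Weinkove~\cite{STW}, where
$f=\log\rho_{n-1}$, and in the work of Yuan~\cite{Yuan} and
Tosatti-Weinkove~\cite{TW}. Those arguments use the special form of the term.
Huang-Zhang~\cite{HZ} later treated arbitrary linear terms, also on almost Hermitian
manifolds, under an additional hypothesis on $f$ which bounds $\sum f_i$ from below.
Hessian type equations whose right hand side depends on the gradient are studied in
\cite{PPZ,CTX,DZ}.

For nonlinear $\chi=\chi(z,p)$ and general $f$, Guan-Nie~\cite[Theorem 2.9]{GN}
bounded $|\partial\bar\partial u|$ in terms of $\sup|du|$, given a subsolution. They
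require $\chi$ to be concave in $p$. They also impose an inequality between the
derivatives of $\chi$ and the $f_i$, for a range of indices governed by the rank of
the tangent cone at infinity of $\{f=\psi\}$. We call this the {\em rank hypothesis}.

We show that the rank hypothesis is never needed, and we determine what should
replace concavity. For the operators \eqref{std} the answer is as follows. For a
real covector $q\ne0$, let $q^\perp=\{\xi\in T^{1,0}M:q(\xi)=0\}$, and let
$\chi_{pp}(q,q)$ be the second derivative of $\chi$ with respect to $p$ in the
direction $q$.

\begin{corollary}\label{cor}
Let $\chi=\chi(z,p)$ be smooth. The second order estimate holds for $\chi$ and all
its perturbations $\chi+\theta(z)$, in the sense of Definition~\ref{def-blow}, if and
only if for all $z$, $p$ and $q\neq0$ the eigenvalues of
$-\chi_{pp}(q,q)|_{q^\perp}$ belong to
\begin{enumerate}
\item[(a)] $\ol{\Gamma_{k-1}}\subset\R^{n-1}$, when
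$f=(\sigma_k/\sigma_l)^{1/(k-l)}$ and $k\ge2$;
\item[(b)] $\ol{\mathcal P_k}\subset\R^{n-1}$, when $f=\log\rho_k$ and $k\le n-1$.
\end{enumerate}
\end{corollary}

For $\sigma_2$, and for the operator $\log\rho_{n-1}$ of Gauduchon's conjecture, this
is the single inequality $\operatorname{tr}(\chi_{pp}(q,q)|_{q^\perp})\le0$. For the
Monge-Amp\`ere operator it reads
\begin{equation}\label{A3w}
\chi_{pp}(q,q)|_{q^\perp}\le0,
\end{equation}
a complex form of the weak Ma-Trudinger-Wang condition \cite{MTW,TrW}. In the real
setting that condition is the usual hypothesis for augmented Hessian equations
\cite{JTY,JT}, and Loeper~\cite{Loeper} proved that it is necessary for regularity in
optimal transport. Loss of regularity caused by a convex gradient term is also known
for the $\sigma_k$-Loewner-Nirenberg problem \cite{LN,LNX}, where
Fang-Gursky~\cite{FG} found topological obstructions by Morse theory.

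Section~\ref{sec-R} states the results for general $f$. Section~\ref{sec-P} treats
the cones involved, and Section~\ref{sec-C2} proves the estimate. Necessity is proved
for all $f$ in Section~\ref{sec-N}. Section~\ref{sec-L} constructs singular solutions
for the operators \eqref{std}, and a cone for which our condition is not sufficient.

\section{Notation and Main Results}\label{sec-R}

Let $g$ be the Riemannian metric of $\omega$, extended complex bilinearly, and
$\nabla$ the Chern connection. In a unitary frame $e_1,\dots,e_n$ we write
$q_i=q(e_i)$ for a real covector $q$, so that $|q|^2=2\sum|q_i|^2$. Real $(1,1)$ forms
are identified with Hermitian forms. We put $\one=(1,\dots,1)$ and
\[
N_q=\sqrt{-1}\,q^{1,0}\wedge q^{0,1},\qquad
\Gamma^\sigma=\{\lambda\in\Gamma:f(\lambda)>\sigma\},
\]
and we use the two cones
\[
\begin{aligned}
\Gamma_\infty&=\{\lambda'\in\R^{n-1}:(t,\lambda')\in\Gamma\text{ for some }t\},\\
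\cR_f&=\Big\{\mu\in\R^n:\sum f_i(\lambda)\mu_i\ge0\text{ for all }\lambda\in\Gamma\Big\}.
\end{aligned}
\]

\begin{definition}
The form $\chi$ satisfies {\em condition} (W) if
\[
\lambda\big(-\chi_{pp}(q,q)|_{q^\perp}\big)\in\ol{\Gamma_\infty}
\quad\text{for all }(z,r,p)\text{ and }q\ne0 .
\]
It satisfies {\em condition} (W$^*$) if for each $K$ there is $C_K>0$ such that
\[
\lambda\big(-\chi_{pp}(q,q)+\ve\omega+C_K\ve^{-1}N_q\big)\in\cR_f
\quad\text{for }|r|,|p|\le K,\ |q|=1,\ 0<\ve\le1 .
\]
\end{definition}

\begin{definition}\label{def-sub}
A function $\ul u\in C^2(M)$ is a {\em subsolution} for $|r|\le K$, with constants
$\kappa,R>0$, if the vectors $\mu=\lambda(\chi(z,r,d\ul u)+\ddb\ul u)$ satisfy
\begin{equation}\label{sub}
\mu-\kappa\one+R\mathbf e_i\in\Gamma^{\psi(z)+\kappa}
\quad\text{for } z\in M,\ |r|\le K,\ 1\le i\le n,
\end{equation}
where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis of $\R^n$.
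\end{definition}

By compactness, such constants exist as soon as every ray $\mu+t\mathbf e_i$, $t\ge0$,
meets $\Gamma^{\psi(z)}$. This is the $\mathcal C$-subsolution condition of \cite{Sz}.

\begin{theorem}\label{th-est}
Let $\chi$ and $\psi$ be of class $C^2$ and assume {\rm(W$^*$)}. Let $u\in C^4(M)$ be
an admissible solution of \eqref{eq} and $\ul u$ a subsolution for $|r|\le K$, where
$|u|,|du|,|d\ul u|\le K$. Then
\[
\max_M|\nabla^2u|\le C,
\]
where $C$ depends only on $(M,\omega)$, $K$, $C_K$, $\kappa$, $R$, $|\psi|_{C^2}$ and
the $C^2$ norm of $\chi$ on $\{|r|,|p|\le K\}$.
\end{theorem}

We call $\Gamma$ a {\em G{\aa}rding cone} \cite{Ga} if there is a symmetric homogeneous
polynomial $\mathsf p$ with $\mathsf p(\one)=1$ such that
$t\mapsto\mathsf p(\lambda-t\one)$ has only real roots for every $\lambda\in\R^n$, and
$\Gamma$ is the set where all these roots are positive. The cones $\Gamma_k$ and
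$\mathcal P_k$ are of this kind. No relation between $f$ and $\mathsf p$ is assumed.

\begin{proposition}\label{prop-W}
Condition {\rm(W$^*$)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\chi$ satisfies \eqref{A3w}; for instance, $\chi$ is concave in $p$.
\item[(b)] $f$ satisfies \eqref{f2}, and {\rm(W)} holds with the open cone
$\Gamma_\infty$ in place of its closure.
\item[(c)] $f$ satisfies \eqref{f2}, $\Gamma$ is a G{\aa}rding cone, and {\rm(W)} holds.
\end{enumerate}
\end{proposition}

\begin{remark}
The subsolutions in \cite[Theorems 2.9 and 2.14]{GN} satisfy
Definition~\ref{def-sub}; see Lemma~\ref{lem-GN}. By case (a), both theorems
therefore hold without the rank hypothesis, and the second also holds without its
assumption $\sum f_i\ge c_0>0$. The possibility of dropping that assumption was
raised in \cite[Section 3]{GN}.
\end{remark}

\begin{example}
The term $\chi=N_p$, that is $\sqrt{-1}\,\partial u\wedge\bar\partial u$, satisfies
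\eqref{A3w} but is not concave. If $\alpha$ is a form with
$\lambda(\alpha)\in\Gamma$ that has a negative eigenvalue, then $\chi=-|p|^2\alpha$
satisfies (W) but not \eqref{A3w}.
\end{example}

Conditions (W) and (W$^*$) are unchanged when a form independent of $p$ is added to
$\chi$. A converse to Theorem~\ref{th-est} should allow such additions, since
otherwise (W) might fail only at covectors that no solution attains.

\begin{definition}\label{def-blow}
A {\em blow-up sequence} for $\chi=\chi(z,p)$ consists of a function $\psi\in C^2(M)$,
real $(1,1)$ forms $\theta_j(z,r)$ bounded in $C^2$, and admissible solutions
$u_j\in C^4(M)$ of \eqref{eq} with $\chi+\theta_j$ in place of $\chi$, such that
\begin{enumerate}
\item[(i)] $|u_j|,|du_j|\le K$ for some $K$;
\item[(ii)] one function $\ul u$ is a subsolution of all these equations for
$|r|\le K$, with constants independent of $j$;
\item[(iii)] $\max_M|\partial\bar\partial u_j|\to\infty$.
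\end{enumerate}
The {\em second order estimate holds} for $\chi$ and a class of perturbations if there
is no blow-up sequence with all $\theta_j$ in that class.
\end{definition}

\begin{theorem}\label{th-nec}
Let $\chi=\chi(z,p)$ be smooth, and suppose that {\rm(W)} fails for some
$(z_0,p_0)$ and $q$. Let $\psi\equiv\sigma$ be any constant in
$(\sup_{\partial\Gamma}f,\sup_\Gamma f)$.
\begin{enumerate}
\item[(a)] There is a blow-up sequence with smooth $u_j$ and with $\theta_j(z,r)$
convergent in $C^\infty$.
\item[(b)] If $f$ is one of the functions \eqref{std}, the sequence can be chosen so
that, in addition, $\theta_j$ is independent of $r$ and $u_j$ is unbounded in
$C^{1,\alpha}$ for every $\alpha>1/3$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th-est}, Proposition~\ref{prop-W}(c) and Theorem~\ref{th-nec} together
give Corollary~\ref{cor} and our main result.

\begin{theorem}\label{th-main}
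Let $\Gamma$ be a G{\aa}rding cone, let $f$ satisfy \eqref{f1} and \eqref{f2}, and let
$\chi=\chi(z,p)$ be smooth. The second order estimate holds for $\chi$ and all its
perturbations $\chi+\theta(z,r)$ if and only if $\chi$ satisfies {\rm(W)}.
\end{theorem}

Proposition~\ref{prop-W}(b) and Theorem~\ref{th-nec}(a) suggest that the same might be
true for every cone. However, (W) alone does not give an estimate in terms of any
finite number of derivatives of the data.

\begin{theorem}\label{th-ex}
There are a cone $\Gamma\subset\R^3$ and a function $f$ satisfying \eqref{f1} and
\eqref{f2} with the following property. For every $k\ge2$ there is a form $\chi(z,p)$
of class $C^k$ on a flat torus which satisfies {\rm(W)} and has a blow-up sequence,
with $\psi$ constant and $\theta_j=\theta_j(z)$ convergent in $C^k$.
\end{theorem}

\begin{remark}
For cones that are not G{\aa}rding cones we do not locate the exact threshold between
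(W) and (W$^*$). We also do not know whether the dependence on $r$ in
Theorem~\ref{th-nec}(a) can be avoided for every $f$. As in \cite[Theorem 2.9]{GN},
the dependence of the estimate on the gradient bound is not made explicit.
\end{remark}

\begin{remark}
Condition (W) involves the full real Hessian in $p$, and this matters. On a flat
torus, with $\zeta=p^{1,0}$, the form $\chi=(2\fRe\zeta_1^2-|\zeta|^2)\omega$ has
negative definite mixed derivatives $\chi_{\zeta\bar\zeta}$, as in the hypothesis of
\cite[Theorem 2.2]{GN}. Yet it violates (W) whenever $\Gamma_\infty\ne\R^{n-1}$.
\end{remark}

\section{The cone $\Gamma_\infty$ and the proof of Proposition~\ref{prop-W}}\label{sec-P}

The following is a smooth version of a lemma in \cite{CNS}.

\begin{lemma}\label{lem-eig}
Let $B$ be a Hermitian form and $q\ne0$. For small $w\ne0$, one eigenvalue of
$w^{-1}N_q+B$ is $w^{-1}$ times a smooth positive function of $(z,w,q,B)$. The others
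are the eigenvalues of a Hermitian matrix of size $n-1$ which is locally smooth in
$(z,w,q,B)$ across $w=0$, and which represents $B|_{q^\perp}$ at $w=0$.
\end{lemma}

\begin{proof}
The form $N_q+wB$ has a simple eigenvalue near $|q|^2/2$. The complementary spectral
subspace varies smoothly and equals $q^\perp$ at $w=0$, so the restriction of $N_q$ to
it is $O(w^2)$. Restrict $N_q+wB$ to this subspace and divide by $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-W}]
We use an elementary fact. Let $B$ and $N\ge0$ be Hermitian matrices with $B\ge0$ on
$\ker N$. Splitting $\xi$ along $\ker N$ and its orthogonal complement gives
$B(\xi,\bar\xi)\ge-C|\xi|N(\xi,\bar\xi)^{1/2}$. Hence
\begin{equation}\label{schur}
B+\ve I+C\ve^{-1}N\ge0\quad\text{for all }\ve>0,
\end{equation}
where $C$ depends only on a bound for $\|B\|$ and on the nonzero eigenvalues of $N$.

Now let $B=-\chi_{pp}(q,q)$ with $|q|=1$. Since $\ol{\Gamma_n}\subset\cR_f$, case (a)
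follows from \eqref{schur}.

Assume \eqref{f2}. For $\lambda,\mu\in\Gamma$ and $t\ge1$, concavity gives
\[
\sum f_i(\lambda)(t\mu_i-\lambda_i)\ge f(t\mu)-f(\lambda)\ge f(\mu)-f(\lambda).
\]
Letting $t\to\infty$ we get $\ol\Gamma\subset\cR_f$. In case (b), Lemma~\ref{lem-eig}
and compactness give $\lambda(B+C_KN_q)\in\Gamma$, and (W$^*$) follows.

In case (c), let $m=\deg\mathsf p$. The homogeneous polynomial
$\mathsf p(\lambda(xB+yN_q+t\omega))$ in $(x,y,t)$ is monic in $t$ and has only real
roots in $t$ for real $x,y$. By the theorem of Helton-Vinnikov~\cite{HV}, in the form
of Lewis-Parrilo-Ramana~\cite{LPR} (the Lax conjecture), every such polynomial equals
$\det(x\hat B+y\hat N+tI)$ for some real symmetric $m\times m$ matrices
$\hat B,\hat N$. Comparing roots, we obtain
\begin{equation}\label{lax}
\lambda(xB+yN_q+t\omega)\in\ol\Gamma\iff x\hat B+y\hat N+tI\ge0 .
\end{equation}
Since $\Gamma_n\subset\Gamma$, it follows that $\|\hat B\|\le\|B\|$ and $\hat N\ge0$.
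The eigenvalues of $\hat N$ depend only on $\mathsf p$, because
$\lambda(N_q)=(\frac12,0,\dots,0)$. By (W) and Lemma~\ref{lem-eig}, for each $t>0$ we
have $\lambda(B+yN_q+t\omega)\in\Gamma$ when $y$ is large. So $\hat B\ge0$ on
$\ker\hat N$. Apply \eqref{schur} to $\hat B,\hat N$ and use \eqref{lax} again.
\end{proof}

The hypotheses of Theorem~\ref{th-est} will be used through the next lemma. Given
$\lambda\in\Gamma$ and a unitary frame, put $\cF=\sum f_i$ and
$|q|_f^2=\sum f_i|q_i|^2$, where $f_i=f_i(\lambda)$.

\begin{lemma}\label{lem-use}
Assume {\rm(W$^*$)} and \eqref{sub}. Let $f(\lambda)=\psi(z)$, $|r|,|p|\le K$, and
$\ul\fg=\chi(z,r,d\ul u)+\ddb\ul u$. In every unitary frame at $z$,
\begin{align}
\sum f_i\,\chi_{pp}(q,q)_{i\bi}&\le\ve|q|^2\cF+C_K\ve^{-1}|q|_f^2
\qquad(0<\ve\le1),\label{use1}\\
\sum f_i(\ul\fg_{i\bi}-\lambda_i)&\ge\kappa(1+\cF)-R\min f_i .\label{use2}
\end{align}
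\end{lemma}

\begin{proof}
By Schur's theorem, the diagonal of a Hermitian matrix is a convex combination of
permutations of its eigenvalue vector. As $\cR_f$ is convex and symmetric,
\eqref{use1} follows. In the same way, if $d$ is the diagonal of $\ul\fg$, then
$d-\kappa\one+R\mathbf e_j\in\Gamma^{\psi+\kappa}$ for all $j$. Concavity gives
$\sum f_i(d_i-\kappa-\lambda_i)+Rf_j\ge\kappa$, which is \eqref{use2}.
\end{proof}

Fix $\sigma\in(\sup_{\partial\Gamma}f,\sup_\Gamma f)$. For each $\lambda\in\R^n$ there is
a unique number $G(\lambda)$ with
\[
\lambda-G(\lambda)\one\in\Gamma,\qquad f(\lambda-G(\lambda)\one)=\sigma .
\]
The function $G$ is smooth, symmetric and concave on $\R^n$, with $G_i>0$ and
$\sum G_i=1$. We write $G(X)=G(\lambda(X))$ for a Hermitian form $X$.

The subsolutions of \cite{GN} have eigenvalues in a set
$\widetilde{\mathcal C}^+_{\sigma}$, $\sigma=\psi(z)$, which contains the tangent cone
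at infinity of $\Gamma^\sigma$. We need only the following property
\cite[Theorem 3.1]{GN}. If $\mu\in\widetilde{\mathcal C}^+_\sigma$, there is $\delta>0$
such that at each point of $\{f=\sigma\}$ either $\min f_j\ge\delta\cF$ or
$\sum f_j(\mu_j-\lambda_j)>0$.

\begin{lemma}\label{lem-GN}
If $\mu\in\widetilde{\mathcal C}^+_\sigma$, then each ray $\mu+t\mathbf e_i$, $t\geq 0$,
meets $\Gamma^\sigma$.
\end{lemma}

\begin{proof}
Otherwise $s(t)=-G(\mu+t\mathbf e_i)\ge0$ for all $t\ge0$. At
$\lambda=\mu+t\mathbf e_i+s(t)\one$ we have $\sum f_j(\mu_j-\lambda_j)\le0$. Hence
$s'(t)=-f_i/\cF\le-\delta$ for all $t$, a contradiction.
\end{proof}

Suppose now that $\Gamma_\infty\ne\R^{n-1}$. Then
$\Gamma_\infty\subset\{\sum\lambda_i'>0\}$, so the increasing limit
\[
G_\infty(\lambda')=\lim_{t\to\infty}G(t,\lambda')
\]
is finite. It is concave, nondecreasing and Lipschitz, and
\begin{equation}\label{Ginf}
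G_\infty(\lambda'+t\one)=G_\infty(\lambda')+t,\qquad
\lambda'-G_\infty(\lambda')\one\in\ol{\Gamma_\infty}.
\end{equation}
If $X$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, put
$G_-(X)=G_\infty(\lambda_2,\dots,\lambda_n)$ and
$G_+(X)=G_\infty(\lambda_1,\dots,\lambda_{n-1})$. By Cauchy interlacing,
\begin{equation}\label{inter}
G(X)<G_-(X)\le G_\infty(X|_\Pi)\le G_+(X)
\quad\text{for every complex hyperplane }\Pi,
\end{equation}
and by Lemma~\ref{lem-eig},
\begin{equation}\label{lim}
\lim_{t\to\infty}G(X+tN_q)=G_\infty(X|_{q^\perp})=\lim_{t\to\infty}G_+(X-tN_q).
\end{equation}

\section{The second order estimates}\label{sec-C2}

Here we prove Theorem~\ref{th-est}. We apply the maximum principle to the largest
eigenvalue of the real Hessian. This method, and the way in which two positive third
order terms are combined, are due to Chu-Tosatti-Weinkove~\cite{CTW}; see also
\cite{CM,CHZ,HZ}. Multiple eigenvalues are handled as in \cite{TW}, and the
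exponential barrier is used as in Jiang-Trudinger-Yang~\cite{JTY}.

Let $\fg=\chi(z,u,du)+\ddb u$ and $F(\fg)=f(\lambda(\fg))$. At a given point we use a
unitary frame with $\fg_{i\bar j}=\lambda_i\delta_{ij}$, and we set
\[
\cL v=\sum f_i\big(v_{i\bi}+\chi_p(dv)_{i\bi}\big).
\]
Let $H$ be the symmetric part of $\nabla du$, so that $H(e_i,\bar e_j)=u_{i\bar j}$.
Since $\Gamma\subset\Gamma_1$, the trace of $H$ is bounded below. It therefore suffices
to bound the largest eigenvalue of $H$.

All commutations come from the Ricci identity in the following form. Interchanging
two adjacent arguments $X,Y$ of $\nabla^ku$ changes it by $\pm\nabla^{k-1}u$ evaluated
on the torsion $T(X,Y)$ and the remaining arguments, up to terms linear in the
derivatives of $u$ of orders $1,\dots,k-2$. In particular, on vectors of bounded length,
\begin{equation}\label{com1}
\nabla_Xdu=H(X,\cdot)+O(1),\qquad
\nabla H\text{ is totally symmetric up to }O(1+|H|).
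\end{equation}
Let $V$ be a real unit vector. Moving $V,V$ past $e_i,\bar e_i$ in $\nabla^4u$ produces
only the third order terms $\nabla^3u(V,e_i,T(V,\bar e_i))$ and their conjugates. Thus
\begin{equation}\label{com2}
\fRe\nabla_{\bi}\nabla_iH(V,V)=\nabla^2_{V,V}H(e_i,\bar e_i)
+\fRe\nabla_iH(V,Z_i)+O(1+|H|)
\end{equation}
for some complex vectors $Z_i$ with $|Z_i|\le C$.

The next lemma does not use the equation. It will be needed again in
Section~\ref{sec-N}.

\begin{lemma}\label{lem-grad}
Let $v\in C^3$ and $y=u-v$. With $C$ depending also on $|v|_{C^3}$,
\[
\cL|dy|^2\ge\sum f_i|\nabla_idy|^2+2\langle dy,d(F(\fg))\rangle-C\cF .
\]
\end{lemma}

\begin{proof}
Let $X$ be the gradient of $y$. By the Ricci identity,
\[
(|dy|^2)_{i\bi}=2|\nabla_idy|^2+2\nabla_XH(e_i,\bar e_i)+O(1+|\nabla_idy|),
\qquad d|dy|^2=2\nabla_Xdu+O(1).
\]
Also $X(F(\fg))=\sum f_i\big(\nabla_XH(e_i,\bar e_i)+\chi_p(\nabla_Xdu)_{i\bi}\big)+O(\cF)$.
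Combine these identities and use the Cauchy-Schwarz inequality.
\end{proof}

\subsection{The function $\phi$}
Put $\eta=\ul u-u-\min(\ul u-u)$ and
\[
\phi=h+\beta,\qquad h=-\tfrac14\log(1+K^2-|du|^2),\qquad\beta=e^{A\eta}\ge1 .
\]
The constant $A$ is chosen at the end. Constants $c,C>0$ are independent of $A$, while
$C_A$ may depend on it. Let $\cH=\sum f_i|H(e_i,\cdot)|^2$. By Lemma~\ref{lem-grad}
with $v=0$,
\begin{equation}\label{Lh}
\cL h\ge3c\,\cH+4|dh|_f^2-C(1+\cF).
\end{equation}
Taylor's formula in $p$, with $r=u(z)$ fixed, gives
\[
\cL\eta=\sum f_i(\ul\fg_{i\bi}-\lambda_i)
-\int_0^1(1-s)\sum f_i\,\chi_{pp}(z,u,du+s\,d\eta)(d\eta,d\eta)_{i\bi}\,ds .
\]
By \eqref{use2}, and by \eqref{use1} with a small fixed $\ve$, this is at least
$\frac\kappa2(1+\cF)-R\min f_i-C|d\eta|_f^2$. Hence, for $A\ge2C$,
\begin{equation}\label{Lbeta}
\cL\beta\ge\frac{\kappa A\beta}2(1+\cF)-C_A\min f_i+\frac1{2\beta}|d\beta|_f^2 .
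\end{equation}

\subsection{The maximum principle}
Let $e^\phi H(V,V)$ attain its maximum over all real unit vectors at
$V\in T_{z_0}M$. Put $\Lambda=H(V,V)$ and identify $V$ with its dual covector. We may
assume $\Lambda\ge C_A$ for any of the constants $C_A$ below, since otherwise we are
done. At $z_0$ we have $H(V,\cdot)=\Lambda V$ and $|H|\le C\Lambda$. Hence
\begin{equation}\label{HV}
\cH\ge\Lambda^2|V|_f^2\ge\tfrac12\Lambda^2\min f_i .
\end{equation}

The tensor $P=\Lambda e^{\phi(z_0)-\phi}g-H$ is nonnegative on $M$, and
$P(V,\cdot)=0$ at $z_0$. From now on we compute at $z_0$. Put
\[
S_i=\fRe\nabla_{\bi}\nabla_iP(V,V)
=\Lambda(|\phi_i|^2-\phi_{i\bi})-\fRe\nabla_{\bi}\nabla_iH(V,V).
\]
Given $i$ and a complex vector $Y$, extend $V$ to a real vector field with
$\nabla_{\bi}V=Y$ at $z_0$. The function $P(V,V)$ has a minimum at $z_0$, so
\[
\nabla H(V,V)=-\Lambda\,d\phi,\qquad S_i+4\fRe\nabla_iP(V,Y)+2P(Y,\bar Y)\ge0 .
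\]
The inequality holds for all complex multiples of $Y$. Therefore $S_i\ge0$ and
\begin{equation}\label{disc}
\big|\nabla_iH(V,Y)+\Lambda\phi_i\,g(V,Y)\big|^2\le\tfrac12S_i\,P(Y,\bar Y).
\end{equation}
In particular $|\nabla_iH(V,Z_i)|\le C\Lambda|\phi_i|+C\sqrt{\Lambda S_i}$.

Now differentiate \eqref{eq} twice in the direction $V$. By \eqref{com1},
$\nabla_Vdu=\Lambda V+O(1)$ and $\nabla^2_{V,V}du=-\Lambda\,d\phi+O(\Lambda)$. Hence
\[
\sum f_i\nabla^2_{V,V}H(e_i,\bar e_i)\ge
E+\Lambda\sum f_i\chi_p(d\phi)_{i\bi}-\Lambda^2Q-C\Lambda(1+\cF),
\]
where
\[
E=-F''(\nabla_V\fg,\nabla_V\fg)\ge0,\qquad Q=\sum f_i\,\chi_{pp}(V,V)_{i\bi}.
\]
Set $\ve=1/(20\beta(z_0))$. Using \eqref{com2}, the definition of $S_i$ and the
Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{mp}
\cL\phi+\frac{1-\ve}\Lambda\Big(E+\sum f_iS_i\Big)
\le(1+\ve)|d\phi|_f^2+\Lambda Q+C\beta(1+\cF).
\end{equation}

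Apply \eqref{use1} with the parameter $C_K/(c\Lambda)\le1$. By \eqref{HV} this gives
\[
\Lambda Q\le C\cF+c\Lambda^2|V|_f^2\le C\cF+c\,\cH .
\]
Again by \eqref{HV}, the term $C_A\min f_i$ in \eqref{Lbeta} is at most $c\,\cH$.
Inserting \eqref{Lh} and \eqref{Lbeta} into \eqref{mp}, we arrive at
\begin{equation}\label{main}
\begin{aligned}
c\,\cH+\frac{\kappa A\beta}2(1+\cF)&+4|dh|_f^2+10\ve|d\beta|_f^2
+\frac{1-\ve}\Lambda\Big(E+\sum f_iS_i\Big)\\
&\le(1+\ve)|d\phi|_f^2+C\beta(1+\cF).
\end{aligned}
\end{equation}
Since $(1+\ve)|\phi_i|^2\le3|h_i|^2+C_A$, for $\kappa A\ge2C$ it follows that
\begin{equation}\label{Hsmall}
\cH\le C_A\cF .
\end{equation}
For the same reason there is $\delta\ge1/C_A$ such that the set
$I=\{i:f_i\ge\delta\cF\}$ satisfies
\begin{equation}\label{offI}
(1+\ve)\sum_{i\notin I}f_i|\phi_i|^2\le3\sum_{i\notin I}f_i|h_i|^2+\cF .
\end{equation}

\subsection{The terms $E$ and $S_i$}
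Let $J=\{j:f_j\le\ve\delta\cF\}$, which is disjoint from $I$. For $j\notin J$,
\eqref{Hsmall} gives $|H(e_j,\cdot)|\le C_A$, so $|\lambda_j|\le C_A$ and
$|V_j|\le C_A/\Lambda$. Put
\[
\xi=\sum_{j\in J}\ol{V_j}\,e_j,\qquad m=|\xi|^2=g(V,\bar\xi).
\]
Then $\frac12-C_A\Lambda^{-2}\le m\le\frac12$.

Write $B=\nabla_V\fg$. For $i\in I$ and $j\in J$ we have $f_j\le\ve f_i$, and so
$\lambda_j>\lambda_i$. The formula for the second derivatives of a function of the
eigenvalues (see \cite{Spruck}) and the concavity of $f$ yield
\begin{equation}\label{E}
E\ge\sum_{i\ne j}\frac{f_i-f_j}{\lambda_j-\lambda_i}|B_{i\bar j}|^2
\ge(1-\ve)\sum_{i\in I}f_iE_i,\qquad
E_i=2\sum_{j\in J}\frac{|B_{i\bar j}|^2}{\lambda_j-\lambda_i}.
\end{equation}
Here all the quotients are nonnegative, and they are read as limits when
$\lambda_i=\lambda_j$.

Fix $i\in I$ and let $D_i=\sum_{j\in J}(\lambda_j-\lambda_i)|V_j|^2$. Then
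$|B(e_i,\bar\xi)|^2\le\frac12E_iD_i$. Since $D_i\le H(\xi,\bar\xi)+C_A$, we also have
\[
D_i+P(\xi,\bar\xi)\le\Lambda m+C_A .
\]
By \eqref{com1}, $B(e_i,\bar\xi)=\nabla_iH(V,\bar\xi)+O(\Lambda)$, with a constant
independent of $A$. Thus \eqref{disc} with $Y=\bar\xi$ gives
\[
\begin{aligned}
m\Lambda|\phi_i|&\le\sqrt{\tfrac12E_iD_i}+\sqrt{\tfrac12S_iP(\xi,\bar\xi)}+C\Lambda\\
&\le\sqrt{\tfrac12(E_i+S_i)(\Lambda m+C_A)}+C\Lambda .
\end{aligned}
\]
For large $\Lambda$ we have $m\ge\frac14$ and $(m+C_A/\Lambda)/(2m^2)\le(1-\ve)^{-1}$.
Consequently $(E_i+S_i)/\Lambda\ge(1-\ve)^2|\phi_i|^2-C/\ve$. With \eqref{E} this gives
\begin{equation}\label{onI}
\frac{1-\ve}\Lambda\Big(E+\sum f_iS_i\Big)
\ge(1-4\ve)\sum_{i\in I}f_i|\phi_i|^2-C\beta\cF .
\end{equation}

\subsection{Proof of Theorem~\ref{th-est}}
Insert \eqref{offI} and \eqref{onI} into \eqref{main}, and use
$5\ve|\phi_i|^2\le|h_i|^2+10\ve|\beta_i|^2$ for $i\in I$. All gradient terms are
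absorbed, and we are left with
\[
\frac{\kappa A\beta}2(1+\cF)\le C\beta(1+\cF).
\]
This is false once $A$ is fixed sufficiently large. Hence $\Lambda\le C_A$. Since
$\phi$ is bounded, the theorem follows. \qed

\section{The necessity of condition (W)}\label{sec-N}

We prove Theorem~\ref{th-nec}(a). The failure of (W) yields a Lipschitz function with
a convex corner. We set up equations whose solutions are forced to approximate this
function, by a penalization similar to Berman's~\cite{Berman}. Morse theory shows
that smooth solutions cannot do so. The continuity method must therefore break down,
and it can only do so through the second derivatives.

\subsection{The model at $z_0$}\label{ssec-model}
Since (W) fails, $\Gamma_\infty\ne\R^{n-1}$. Let $\Pi=q^\perp$ and
$Q=\chi_{pp}(z_0,p_0)(q,q)|_\Pi$. As $\lambda(-Q)\notin\ol{\Gamma_\infty}$,
\eqref{Ginf} shows that $G_\infty(-tQ)\to-\infty$ as $t\to\infty$. So there is a
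Hermitian form $B'$ on $\Pi$ with $G_\infty(B'+Q)>G_\infty(B')$. After perturbing $B'$
and adding a multiple of $\omega$, we may assume that $B'$ has distinct eigenvalues and
that $G_\infty(B')=0$. By concavity, $G_\infty(B'+tQ)\ge ct$ for $0\le t\le1$, with $c>0$.

Choose $\varphi,\rho\in C^\infty(M)$ such that, at $z_0$,
\[
d\varphi=p_0,\qquad\rho=0,\qquad d\rho=q,\qquad\ddb\rho=-\chi_p(z_0,p_0)(q).
\]
For a smooth real $(1,1)$ form $\vartheta$ on $M$ put
\[
X[v]=\vartheta+\chi(z,dv)+\ddb v,\qquad G[v]=G(X[v]),\qquad G_\pm[v]=G_\pm(X[v]).
\]
We require $X[\varphi](z_0)|_\Pi=B'$, which fixes only $\vartheta(z_0)|_\Pi$. Then
\begin{equation}\label{gamma}
\gamma(s):=G_\infty\big(X[\varphi+s\rho](z_0)|_\Pi\big)
=G_\infty\big(B'+\tfrac12s^2Q+O(s^3)\big)\ge\tfrac c4s^2
\end{equation}
for small $|s|$, and $\gamma(0)=0$.

We will use the following observation. A function $u$ with $G[u]=\tau$ is an
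admissible solution of \eqref{eq} for the form $\chi+\vartheta-\tau\omega$ and
$\psi=\sigma$. If $\tau_+$ is continuous and $G_-[\ul u]>\tau_+$ on $M$, then $\ul u$ is
a subsolution of these equations for all $\tau\le\tau_+$, with uniform constants.

\subsection{A function with a corner}
By \eqref{gamma} there are $0<\delta<s_*$ such that
\[
\gamma(\pm\delta)>0,\qquad\gamma(s)<\gamma(s_*)\ \text{ for }-\delta\le s<s_* .
\]
Indeed, take for $s_*$ the first maximum point of $\gamma$ on a short interval
$[0,s_0]$, and then take $\delta$ small. Let $\ul u=\varphi+s_*\rho$. Choose $\vartheta$
so that $X[\ul u](z_0)$ is block diagonal with respect to $\Pi$ and its orthogonal
complement, with a large entry on the complement. By \eqref{lim} we can arrange that
\begin{equation}\label{z0}
G_-[\ul u](z_0)=\gamma(s_*),\qquad G[\varphi\pm\delta\rho](z_0)>0 .
\end{equation}
By \eqref{inter} there is $s_1\in(\delta,s_*)$ such that $u_0=\varphi+s_1\rho$ satisfies
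$G[u_0]<G_-[\ul u]$ on $M$. Fix $s_2\in(s_1,s_*)$. On a small compact neighborhood
$\Omega$ of $z_0$ we have $d\rho\ne0$ and
\begin{equation}\label{range}
G_\infty\big(X[\varphi+s\rho]|_{(d\rho)^\perp}\big)<G_-[\ul u]
\quad\text{for all }s\in[-\delta,s_2].
\end{equation}

Let $0\le\zeta\le1$ be a cutoff function supported in the interior of $\Omega$ and
equal to $1$ near $z_0$. Let $\Xi_0$ be a compactly supported function on $\R$, smooth
away from $0$, with
\[
\Xi_0(y)=\delta|y|-s_1y\ \text{ for }|y|\le1,\qquad-\delta\le s_1+\Xi_0'\le s_2 .
\]
For $0<\ve<1$ define $\Xi_\ve$ by replacing $|y|$ with a smooth $1$-Lipschitz function
equal to $|y|$ for $|y|\ge\ve$. For $0\le t\le1$ and $h>0$ set
\[
w_{t,\ve}=u_0+t\,h\,\zeta\,\Xi_\ve(\rho/h),\qquad w_t=w_{t,0}.
\]
At a point of $\Omega$ let $s=s_1+t\zeta\Xi_\ve'(\rho/h)\in[-\delta,s_2]$. There
$dw_{t,\ve}=d\varphi+s\,d\rho+O(h)$, and on $(d\rho)^\perp$ we have
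$\ddb w_{t,\ve}=\ddb\varphi+s\ddb\rho+O(h)$, uniformly in $t$ and $\ve$. By
\eqref{inter} and \eqref{range} we can therefore fix $h$, a number $\kappa_0>0$ and a
smooth function $\tau_+$ such that
\begin{equation}\label{upper}
G[w_{t,\ve}]+\kappa_0\le\tau_+<G_-[\ul u]
\quad\text{on }M,\quad 0\le t\le1,\ 0<\ve<1 .
\end{equation}

Define $m_t(z)=G[w_t](z)$ if $\rho(z)\ne0$, and
$m_t(z)=G[u_0+t(\delta-s_1)\zeta\rho](z)$ if $\rho(z)=0$. In both cases $m_t(z)$ is
the value of $G$ on a function which is smooth near $z$ and touches $w_t$ from below at
$z$. The functions $m_t$ are bounded and uniformly Lipschitz in $t$, and
$m_t\le\tau_+-\kappa_0$ by \eqref{upper}. Near $z_0$ we have
$w_1=\varphi+\delta|\rho|$, so by \eqref{z0} $m_1$ has a positive lower bound there.

After decreasing $\kappa_0$, choose a smooth $\tau_1\le m_1-\kappa_0$ with
$\tau_1(z_0)>0$. Put $\tau_0=2G[u_0]-\tau_+\le m_0-\kappa_0$ and
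$\tau_t=(1-t)\tau_0+t\tau_1-C_1t(1-t)$. If $C_1$ is large, then
\begin{equation}\label{lower}
\tau_t+\kappa_0\le m_t\le\tau_+-\kappa_0\quad\text{on }M,\quad0\le t\le1 .
\end{equation}

\subsection{The penalized equation}
Let $b(y)=e^y/(1+e^y)$ and consider
\begin{equation}\label{pen}
G[u]=\Psi_t(z,u),\qquad
\Psi_t(z,r)=\tau_t+(\tau_+-\tau_t)\,b\Big(\frac{r-w_{t,\ve}}\ve\Big).
\end{equation}
Note that $\tau_t<\Psi_t<\tau_+$, and that $u_0$ is a solution for $t=0$. Let $K_0$ be a
bound for all $|dw_{t,\ve}|$.

\begin{lemma}\label{lem-pen}
Let $\ve$ be small and let $u$ be a smooth solution of \eqref{pen} with
$|du|\le K_0+2$. Then $|u-w_t|\le C\ve$ and $|du|<K_0+1$. If $t=1$, then
$|d(u-w_1)|^2\le C_S\,\ve$ on each compact set $S\subset\{\rho\ne0\}$. The constants
are independent of $t$ and $\ve$.
\end{lemma}

\begin{proof}
At a maximum of $u-w_{t,\ve}$ we have $\Psi_t\le\tau_+-\kappa_0$ by \eqref{upper}. At a
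minimum of $u-w_t$ we have $\Psi_t\ge m_t\ge\tau_t+\kappa_0$ by \eqref{lower}. Since
$|w_t-w_{t,\ve}|\le C\ve$, it follows that $|u-w_{t,\ve}|\le C\ve$ on $M$. Hence, along
the solution,
\[
d(G[u])=a\,d(u-w_{t,\ve})+O(1),\qquad a=\partial_r\Psi_t\ge c/\ve .
\]
Apply Lemma~\ref{lem-grad} with $G$ in place of $f$, so that $\cF=1$. Taking $v=0$, at
a maximum of $|du|$ we get $a|du|(|du|-K_0)\le C$. Thus $|du|<K_0+1$ for small $\ve$.

On a fixed neighborhood of $S$ we have $w_{1,\ve}=w_1$ for small $\ve$. Taking $v=w_1$,
we see that the bounded function $e=|d(u-w_1)|^2$ satisfies $\cL e\ge ce/\ve-C$ there.
On a small coordinate ball centered at $x_0\in S$, the function $e-C'|x-x_0|^2$ has an
interior maximum if $C'$ is large. At that point $e\le C\ve$. Hence $e(x_0)\le C\ve$.
\end{proof}

\subsection{The obstruction}

\begin{lemma}\label{lem-morse}
Let $g_0(x)=\delta|x_1|+Ax_1^2-a|x'|^2$ on a ball $D\subset\R^d$ centered at $0$, where
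$x=(x_1,x')$ and $\delta,A,a>0$. Let $g_j$ be smooth Morse functions converging to $g_0$
uniformly on $D$, and in $C^1$ on compact subsets of $D\setminus\{x_1=0\}$. For large
$j$, $g_j$ has a critical point at which its Hessian has $d-1$ negative eigenvalues.
\end{lemma}

\begin{proof}
Choose $r$ with $B_{3r}\subset D$. Extend $g_0$ from $B_{3r}$ to $\R^d$ as
$k(|x_1|)-a|x'|^2$, where $k\to-\infty$ at infinity and $k$ has exactly one critical
point $r_1>0$. Let $\tilde g_j=g_0+\zeta_1(g_j-g_0)$, where $\zeta_1$ is a cutoff function
supported in $B_{2r}$ and equal to $1$ on $B_r$.

Fix $c>0$ with $3c<\min\{ar^2,k(r_1)\}$. The compact set $\{|g_0|\le3c\}\setminus B_r$
misses $\{x_1=0\}$ and contains no critical point of $g_0$. So for large $j$ the
function $\tilde g_j$ is smooth near the compact set $\{|\tilde g_j|\le2c\}$, and its
critical points in that set lie in $B_r$. Choose $c'\in(c,2c)$ such that $\pm c'$ are
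regular values.

The points $(\pm r_1,0)$ lie in different components of $\{\tilde g_j\ge c'\}$, because
this set misses $\{x_1=0\}$. The segment joining them lies in $\{\tilde g_j\ge-c'\}$. By
Morse theory, the second set is obtained from the first, up to homotopy, by attaching
cells whose dimensions are the indices of the intermediate critical points of
$-\tilde g_j$. Only a $1$-cell can join two components. So $-g_j$ has a critical point
of index one in $B_r$.
\end{proof}

\begin{lemma}\label{lem-no}
For small $\ve$, equation \eqref{pen} with $t=1$ has no smooth solution with
$|du|\le K_0+1$.
\end{lemma}

\begin{proof}
Take real coordinates $x$ centered at $z_0$ with $x_1=\rho$, and let
$\tilde\varphi=\varphi-Ax_1^2+a|x'|^2$. Then
$X[\tilde\varphi](z_0)=X[\varphi](z_0)-2AN_q+O(a)$. Since $\gamma(0)=0<\tau_1(z_0)$,
\eqref{lim} allows us to fix $A$ large and $a$ small with
$G_+[\tilde\varphi](z_0)<\tau_1(z_0)$. So on a small ball $D$ we have
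$G_+[\tilde\varphi+l]<\tau_1$ for all sufficiently small linear functions $l$.

Suppose that solutions $u_j$ exist for a sequence $\ve_j\to0$. By Sard's theorem there
are linear functions $l_j\to0$ such that $g_j=u_j-\tilde\varphi-l_j$ is Morse on $D$. By
Lemma~\ref{lem-pen}, Lemma~\ref{lem-morse} applies. It gives a critical point of $g_j$
at which the Hessian is negative on a real hyperplane. This hyperplane contains a
complex hyperplane $\Pi'$, and $X[u_j]\le X[\tilde\varphi+l_j]$ on $\Pi'$. By
\eqref{inter}, at this point
\[
\tau_1<G[u_j]<G_\infty(X[u_j]|_{\Pi'})\le G_+[\tilde\varphi+l_j]<\tau_1,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th-nec}(a)}
Fix $\ve$ so small that Lemmas~\ref{lem-pen} and \ref{lem-no} hold. Let $\mathcal T$ be
the set of $t\in[0,1]$ for which \eqref{pen} has a smooth solution with
$|du|\le K_0+1$. Then $0\in\mathcal T$ and $1\notin\mathcal T$. The linearized operator
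$\cL-\partial_r\Psi_t$ is invertible, because $\partial_r\Psi_t>0$. So $\mathcal T$ is
open, by the implicit function theorem and Lemma~\ref{lem-pen}.

Let $t_*>0$ be the least point of $[0,1]\setminus\mathcal T$, and take solutions $u_j$
for $t_j\uparrow t_*$. They are bounded in $C^1$. Suppose that $|\partial\bar\partial u_j|$
is bounded along a subsequence. Then $u_j$ is bounded in $C^{1,\alpha}$, and the
equations are concave and uniformly elliptic with uniformly H\"older data. The
Evans-Krylov estimate in the form of \cite{TWWY} bounds $u_j$ in some $C^{2,\alpha}$,
and Schauder theory bounds all higher derivatives. This gives $t_*\in\mathcal T$, a
contradiction. Thus $\max|\partial\bar\partial u_j|\to\infty$.

The forms $\theta_j=\vartheta-\Psi_{t_j}(z,r)\omega$ converge in $C^\infty$. Since
$\Psi_t<\tau_+<G_-[\ul u]$, the function $\ul u$ is a common subsolution. \qed

\section{Singular solutions}\label{sec-L}

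Both constructions in this section use a partial Legendre transform. Transforming a
solution with a degenerate Hessian to produce a singular one is an idea used for the
special Lagrangian equation by Nadirashvili-Vl\u adu\c t~\cite{NV} and
Wang-Yuan~\cite{WY}.

Let $x=(x_1,x')$ be real coordinates, with Greek indices referring to $x'$. Let
$v(y,x',\ve)$ be smooth near the origin, with $dv(0)=0$ and $w:=v_{yy}>0$ away from the
origin. Put $\varrho=|(y,x',\ve)|$. The relations
\[
x_1=v_y,\qquad U_\ve(x)=yv_y-v
\]
define $U_\ve$ on a fixed neighborhood of $x=0$ for small $|\ve|$. The function $U_\ve(x)$
is smooth in $(x,\ve)\ne(0,0)$, and $dU_\ve$ is continuous in $(x,\ve)$. With
$\nu=dx_1-\sum v_{y\alpha}dx_\alpha$ we have
\begin{equation}\label{leg}
dU_\ve=y\,dx_1-\sum v_\alpha dx_\alpha,\qquad
D^2U_\ve=w^{-1}\nu\otimes\nu-\sum v_{\alpha\beta}\,dx_\alpha\otimes dx_\beta .
\end{equation}

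\subsection{Proof of Theorem~\ref{th-nec}(b)}
We keep the notation of Subsection~\ref{ssec-model}, and put $\lambda_0'=\lambda(B')$.

{\em Step 1: the function $G(1/s,\lambda')$ extends smoothly to a neighborhood of
$(s,\lambda')=(0,\lambda'_0)$.}
Since $\Gamma_\infty\ne\R^{n-1}$, we have $k\ge2$ in the first family of \eqref{std} and
$k\le n-1$ in the second. A point $(1/s,\lambda')$ of $\{f=\sigma\}$ satisfies
$\Theta(s,\lambda')=0$, where, for a constant $c>0$ and with $\sigma_{-1}=0$,
\[
\Theta=(\sigma_{k-1}-c\sigma_{l-1})(\lambda')+s(\sigma_k-c\sigma_l)(\lambda')
\quad\text{or}\quad
\Theta=\rho_k(\lambda')-c\prod_{|I|=k-1}\frac s{1+s\sum_{i\in I}\lambda'_i}.
\]
The derivative of $\Theta(0,\cdot)$ in the direction $\one$ does not vanish at
$\lambda_0'$. For $l\ge1$, this is because $\lambda_0'$ lies on the level set
$\sigma_{k-1}/\sigma_{l-1}=c$ inside $\Gamma_{k-1}$. For $l=0$, the entries of
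$\lambda'_0$ are distinct, so the roots of $\sigma_{k-1}(\lambda_0'+t\one)$ are simple by
Rolle's theorem. For $\rho_k$, we have $\lambda_0'\in\partial\mathcal P_k$, and exactly one
factor of $\rho_k$ vanishes there. Now $t=G(1/s,\lambda')$ solves
$\Theta(s/(1-st),\lambda'-t\one)=0$ and tends to $0$ as $(s,\lambda')\to(0^+,\lambda'_0)$.
The implicit function theorem gives the extension.

Moreover, the minimum of $G_\infty(\lambda')-G(1/s,\lambda')$ over a closed ball about
$\lambda'_0$ is a positive semialgebraic function of $s>0$. So there are $c,d>0$ such that
\begin{equation}\label{gap}
G_\infty(\lambda')-G(1/s,\lambda')\ge cs^d
\quad\text{for $\lambda'$ near $\lambda_0'$ and small }s>0 .
\end{equation}

{\em Step 2: a formal solution.}
Take coordinates centered at $z_0$ with $x_1=\rho$. This time choose $\vartheta$ so that
$X[\varphi](z_0)$ is block diagonal with respect to $\Pi$. Subtracting from $\vartheta$ a
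smooth multiple of $\omega$ that vanishes at $z_0$, we arrange that
$G_\infty(X[\varphi]|_{(d\rho)^\perp})=0$ near $z_0$. By \eqref{leg},
$X[\varphi+U_\ve]=w^{-1}N_\nu+B$, where
\[
\begin{aligned}
B={}&\vartheta+\chi(x,d\varphi+dU_\ve)+\ddb\varphi+y\ddb x_1\\
&-\sum v_\alpha\ddb x_\alpha
-\sum v_{\alpha\beta}\sqrt{-1}\,\partial x_\alpha\wedge\bar\partial x_\beta .
\end{aligned}
\]
By Step 1 and Lemma~\ref{lem-eig}, $G[\varphi+U_\ve]=\cG[v]$, where $\cG[v]$ is a smooth
function of $(y,x',Dv,D^2v)$ in a full neighborhood of zero, and $D$ refers to
$(y,x')$. Where $w=0$ it equals $G_\infty(B|_{\nu^\perp})$.

We have $\cG[0](0,x')=0$ and $\cG[0](y,0)=\gamma(y)$. By \eqref{gamma}, the Taylor series
of $\cG[0]$ therefore begins with a quadratic form $q_2=c_0y^2+y\,l(x')$, where $c_0>0$
and $l$ is linear. The linearization of $\cG$ in $D^2v$ at zero is $-L_0$, where
\[
L_0=a_0\partial_y^2+L',\qquad L'=\sum a^{\alpha\beta}\partial_\alpha\partial_\beta,
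\qquad a_0\ge0,\qquad\sum a^{\alpha\alpha}>0 .
\]
The signs follow from the monotonicity of $G$, from \eqref{Ginf}, and from the
positivity of $\sum N_{dx_\alpha}$ on $\Pi$. There are no mixed terms, because the
eigenvalues of the restriction of the block diagonal form $X[\varphi](z_0)$ to
$\nu^\perp$ change only by $O(|\nu-q|^2)$.

A nonzero homogeneous differential operator with constant coefficients is surjective
between the corresponding spaces of homogeneous polynomials in $(y,x',\ve)$. Let
\[
v_4^0=b\Big(\frac{y^4}{12}+\frac{y^2(|x'|^2+\ve^2)}2\Big),\qquad
b=\frac{c_0}{a_0+\sum a^{\alpha\alpha}} .
\]
Then $q_2-L_0v_4^0$ is affine in $y$, so it equals $L'v_4^1$ for a homogeneous quartic
$v_4^1$ affine in $y$. Thus $v_4=v_4^0+v_4^1$ satisfies $L_0v_4=q_2$ and
$\partial_y^2v_4=b\varrho^2$. For $j\ge5$, the part of degree $j-2$ of
$\cG[v_4+v_5+\cdots]$ is $-L_0v_j$ plus terms determined by $v_4,\dots,v_{j-1}$. We choose
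the homogeneous polynomials $v_j$ successively to make these parts vanish. By Borel's
lemma there is a smooth $v$ with this Taylor series. Then $\cG[v]$ vanishes to infinite
order at the origin, and $w=b\varrho^2+O(\varrho^3)$.

{\em Step 3: the blow-up sequence.}
Let $\zeta$ be a cutoff function with small support, equal to $1$ near $z_0$. Put
\[
u_\ve=\varphi+\zeta U_\ve,\qquad\tau_\ve=G[u_\ve],\qquad
\theta_\ve=\vartheta-\tau_\ve\omega .
\]
Each derivative of $y$ with respect to $(x,\ve)$ is bounded by a power of $1/\varrho$.
Hence $\tau_\ve(z)$ extends smoothly across $(z,\ve)=(z_0,0)$ and vanishes there to
infinite order. In particular $\theta_\ve\to\theta_0$ in $C^\infty(M)$. The functions
$u_\ve$, $\ve\ne0$, are smooth admissible solutions, and they converge in $C^1$ to $u_0$.
By \eqref{leg}, $\max|\partial\bar\partial u_\ve|\ge c\ve^{-2}$. Also
$\partial_1U_0(x_1,0)\sim(3x_1/b)^{1/3}$, so the $u_\ve$ are unbounded in $C^{1,\alpha}$ for
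$\alpha>1/3$.

It remains to find a subsolution. Since $|x|+|\ve|\le C\varrho$, \eqref{gap} shows that
\[
G_-[u_\ve]\ge\tau_\ve+c\varrho^{2d}>\tau_0
\]
on a fixed neighborhood of $z_0$, for all small $\ve\ne0$. Outside that neighborhood,
$G_-[u_\ve]\to G_-[u_0]>\tau_0$ uniformly. Thus $\ul u=u_{\ve_1}$, for a small fixed
$\ve_1\ne0$, satisfies $G_-[\ul u]>\tau_0$ on $M$. It is a common subsolution for all
sufficiently small $\ve$. \qed

\subsection{Proof of Theorem~\ref{th-ex}}
{\em Step 1: the operator.}
For $\lambda\in\R^3$ with $s=\lambda_1+\lambda_2+\lambda_3>0$, put
\[
\begin{aligned}
\ell_1^0&=\lambda_2+\lambda_3-\tfrac12s^{-1/3}|\lambda_2-\lambda_3|^{4/3},\\
\ell_1&=\lambda_2+\lambda_3-\tfrac12s^{-1/3}\big((\lambda_2-\lambda_3)^2+s^{-2}\big)^{2/3},
\end{aligned}
\]
and define $\ell_i^0,\ell_i$ for $i=2,3$ by permuting indices. These functions are
concave, because $s^{-1/3}t^{4/3}$ is convex in $(s,t)$ and increasing in $t\ge0$. Let
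\[
\Gamma=\{s>0,\ \ell_1^0>0,\ \ell_2^0>0,\ \ell_3^0>0\}.
\]
This is a symmetric convex cone containing $\Gamma_3$, and
$\Gamma_\infty=\{\lambda_2+\lambda_3>0\}$. In $\Gamma$ we have $|\lambda_i|<s$. Since
$\frac23\cdot2^{1/3}<1$, all first derivatives of the $\ell_i$ are positive in $\Gamma$.

Convolve the function $\min$ on $\R^3$ with a symmetric even mollifier of small support,
and let $f$ be the result evaluated at $(\ell_1,\ell_2,\ell_3)$. Then $f$ is smooth,
symmetric and concave, $f_i>0$, and $f=\ell_1$ when $\ell_2,\ell_3\ge\ell_1+1$. Since
$f\le\min\ell_i^0$, we have $\sup_{\partial\Gamma}f\le0$. Since $f(t\lambda)\to\infty$ as
$t\to\infty$, concavity gives \eqref{f2}. We take $\psi=\sigma=2$, so that
$G_\infty(\lambda_2,\lambda_3)=\frac12(\lambda_2+\lambda_3)-1$.

{\em Step 2: the gradient term.}
Let $M=\mathbb C^3/(\mathbb Z+\sqrt{-1}\,\mathbb Z)^3$, $x_j=\fRe z_j$ and
$\omega=\sum N_{dx_j}$. For a real covector $p$, now write $p_j=p(\partial/\partial x_j)$,
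and let $|p'|^2$ be the sum of the squares of its five real components other than $p_1$. Put
\[
\chi=(1-|p'|^2)\,\omega+Y(p_1,x_2,p_2)\,(N_{dx_2}-N_{dx_3}).
\]
For $|q|=1$, the trace of $N_{dx_2}-N_{dx_3}$ on $q^\perp$ is $O(|q'|^2)$. Hence
\[
\operatorname{tr}\big(\chi_{pp}(q,q)|_{q^\perp}\big)\le(C|D^2Y|-4)|q'|^2,
\]
and (W) holds whenever $\sup|D^2Y|$ is small.

{\em Step 3: the local solutions.}
Let $m=k+1\ge3$ and, for a small $a>0$, let
\[
v(y,x_2,\ve)=y^{2m+2}-x_2^{2m+2}+a(x_2^{2m}y^2-x_2^2y^{2m})+\ve^{2m}(y^2-x_2^2).
\]
By Young's inequality, $w=v_{yy}$ and $-v_{22}$ are both comparable to $\varrho^{2m}$,
where $\varrho=|(y,x_2,\ve)|$. For $u=U_\ve+\ve x_2$ we have $p_1=y$ and $p_2=\ve-v_2$.
The map $(y,x_2,\ve)\mapsto(p_1,x_2,p_2)$ is a local diffeomorphism, so we may define $Y$
as a function of $(y,x_2,\ve)$. By \eqref{leg},
\begin{equation}\label{mat}
\chi+\ve^2\omega+\ddb u
=w^{-1}N_\nu+\operatorname{diag}(0,\,Y-v_{22},\,-Y)+(1+\alpha)\omega,
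\end{equation}
where $\nu=dx_1-v_{y2}dx_2$ and $\alpha=\ve^2-p_2^2=O(\varrho^{2m+2})$.

Leave out the term $(1+\alpha)\omega$ for a moment, and put $D=Y-v_{22}$. The bounded
eigenvalue $\mu$ of the upper $2\times2$ block solves
$\mu\,(1+v_{y2}^2+w(D-\mu))=D$, so $\mu=D+O(v_{y2}^2)$. Thus, for bounded $Y$ and small
$\varrho$, the eigenvalues of \eqref{mat} satisfy
\begin{equation}\label{eigs}
\begin{gathered}
s^{-1}=w(1+O(\varrho)),\qquad\lambda_2-\lambda_3=2Y+O(\varrho^{2m}),\\
\lambda_2+\lambda_3=2-v_{22}+O(\varrho^{2m+2}).
\end{gathered}
\end{equation}
Write $(y,x_2,\ve)=\varrho\,e$ with $e\in S^2$. Each $O(\varrho^j)$ in \eqref{eigs} is
$\varrho^j$ times a smooth function of $(\varrho,e,Y)$. Substitute $Y=\varrho^mZ$ in the
equation $\ell_1-2=0$ and divide by $\varrho^{2m}$. The result is smooth in $(\varrho,e,Z)$
for $Z>0$, and at $\varrho=0$ it reads
\[
-v_{22}(e)=\tfrac12\,w(e)^{1/3}(2Z)^{4/3}.
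\]
By the implicit function theorem it has a smooth solution $Z(\varrho,e)>0$ for small
$\varrho$. For this choice $\ell_1=2$, while $\ell_2$ and $\ell_3$ are large. So
$\lambda\in\Gamma$ and $f(\lambda)=2$.

The function $Y=\varrho^mZ$ satisfies $|D^jY|\le C_j\varrho^{m-j}$, so it is of class
$C^k$. We cut it off at a small radius $r$ and extend it periodically in $x_2$. Then
$\sup|D^2Y|\le Cr^{m-2}$, and (W) holds.

{\em Step 4: the blow-up sequence.}
Let $\zeta(x_1,x_2)$ be a cutoff function with small support, equal to $1$ near
$\Sigma=\{x_1=x_2=0\}$. With $\vartheta=0$, put
\[
u_\ve=\zeta\,(U_\ve+\ve x_2),\qquad\tau_\ve=G[u_\ve],\qquad\theta_\ve=-\tau_\ve\omega .
\]
By Step 3, $\tau_\ve=-\ve^2$ on a fixed neighborhood of $\Sigma$. Hence $\theta_\ve$
converges in $C^k(M)$ as $\ve\to0$. The smooth admissible solutions $u_\ve$, $\ve\ne0$, are
bounded in $C^1$, and $\max|\partial\bar\partial u_\ve|\ge c\ve^{-2m}$.

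Finally consider $\zeta U_\ve$. Near $\Sigma$, the form $X[\zeta U_\ve]$ is given by the
right hand side of \eqref{mat} with $\alpha=-v_2^2$ and another bounded value of $Y$. So
\eqref{eigs} gives $\lambda_2+\lambda_3>2$. Thus $G_-[\zeta U_\ve]>0=\tau_0$ on a fixed
neighborhood of $\Sigma$, for all small $\ve\ne0$. Outside that neighborhood,
$G_-[\zeta U_\ve]\to G_-[u_0]>\tau_0$ uniformly. Hence $\ul u=\zeta U_{\ve_1}$, for a small
fixed $\ve_1\ne0$, is a common subsolution for all sufficiently small $\ve$. \qed

\end{document}
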